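\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introconjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
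\numberwithin{equation}{section}

\title[Bia{\l}ynicki-Birula Decompositions of Derived Categories]{Canonical Weights and Bia{\l}ynicki-Birula Decompositions of Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
The Bia{\l}ynicki-Birula decomposition expresses the motive of a smooth projective variety with a $\Gm$-action in terms of its fixed components. For a class of quotient stacks which includes these varieties, we find the optimal bound on the weights of the canonical bundle under which it lifts to a semi-orthogonal decomposition of the derived category.

As a consequence, let a torus act on an arbitrary smooth projective variety $X$, and let $\Gamma$ be a finite subgroup lying in none of finitely many proper closed subgroups. Then the derived category of $[X/\Gamma]$ decomposes into $|\Gamma|$ copies of the derived category of each fixed component. In particular, it has a full exceptional collection when the fixed points are isolated.
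\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $\Gm$ act on the weighted projective stack $\PP(1:1:d)$ by rescaling the last coordinate. The fixed locus consists of a line and a point with stabilizer $\mu_d$. The decomposition of Bia{\l}ynicki-Birula \cite{BB} accounts for the rank of the Grothendieck group as $2+d$. For $d\geq 2$, it also accounts for the derived category. Indeed, the line bundles
\[
\cO,\ \cO(1),\ \ldots,\ \cO(d+1)
\]
form a full exceptional collection \cite{AKO}, and the first two generate a copy of $\D(\PP^1)$. The other $d$ match the characters of $\mu_d$.

For $d=1$ no such decomposition exists. By Riemann--Roch, any two objects of $\D(\PP^2)$ satisfy
\[
\chi(E,F)-\chi(F,E)=3\,(\operatorname{rk}E\,\deg F-\operatorname{rk}F\,\deg E),
\]
whereas the left side equals $2$ for the pair $\cO,\cO(1)$ on $\PP^1$. So $\D(\PP^1)$ does not embed in $\D(\PP^2)$ at all.

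This raises the problem of deciding when the Bia{\l}ynicki-Birula decomposition lifts to the derived category. In the example, the canonical bundle has weight of absolute value $1$ along the line and $2/d$ at the point. Thus the lift exists exactly when all the weights lie in $[-1,1]$. The purpose of this paper is to show that this condition is sufficient in general, and that the interval cannot be enlarged.

We work over $\mathbb{C}$. If $\Gm$ acts on a smooth variety and $Z$ is a fixed component, let $\kappa(Z)$ be the sum of the weights on the normal bundle of $Z$. We call it the \textbf{canonical weight} of $Z$. For quotients by finite groups, the result reads as follows.

\begin{introtheorem}\label{thm: A}
Let $\Gm$ act faithfully on a smooth projective variety $X$, let $\Gamma$ be a finite group of automorphisms commuting with this action, and write $\Gamma\cap\Gm=\mu_d$. Assume that
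\[
|\kappa(Z)|\leq d
\]
for every fixed component $Z$. Then $\D([X/\Gamma])$ has a semi-orthogonal decomposition whose components are the categories
\[
\D([Z/\Gamma_Z])_k .
\]
Here $Z$ runs over the fixed components up to the action of $\Gamma$, the group $\Gamma_Z$ is the stabilizer of $Z$, and $k\in\ZZ/d$ is the weight with which $\mu_d$ acts.
\end{introtheorem}

For $\Gamma=\mu_d$ we get $d$ copies of each $\D(Z)$. For the trivial group we get a decomposition of $\D(X)$ itself into the derived categories of the fixed components, provided that $|\kappa(Z)|\leq 1$ for all $Z$.

Theorem~\ref{thm: A} is a case of Theorem~\ref{thm: main}, which treats more general quotient stacks. There each fixed component $Z_i$ comes with its own integer $d_i$, and the hypothesis is $|\kappa(Z_i)|\leq d_i$.

\begin{introtheorem}\label{thm: B}
For every $c>1$, Theorem~\ref{thm: main} becomes false if its hypothesis is weakened to $|\kappa(Z_i)|\leq c\,d_i$.
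\end{introtheorem}

The hypothesis of Theorem~\ref{thm: A} holds once $\Gamma$ contains an element of $\Gm$ which is close to the identity, but not equal to it. This gives a statement about all torus actions.

\begin{introtheorem}\label{thm: C}
Let a torus $T$ act faithfully on a smooth projective variety $X$. There are finitely many proper closed subgroups of $T$ such that, for each finite subgroup $\Gamma\subset T$ contained in none of them, $\D([X/\Gamma])$ has a semi-orthogonal decomposition consisting of $|\Gamma|$ copies of $\D(Z)$ for each component $Z$ of $X^T$.

In particular, if $X^T$ is finite, then $[X/\Gamma]$ has a full exceptional collection.
\end{introtheorem}

Nothing is assumed about the positivity of $-K_X$, the complexity of the action, or its one-dimensional orbits. The last assertion is the version for generic finite quotients of the following special case of a conjecture of Lunts \cite[Conjecture 1.2]{EL}.

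\begin{introconjecture}\label{conj}
A smooth projective variety with a torus action having finitely many fixed points has a full exceptional collection.
\end{introconjecture}

We do not prove Conjecture~\ref{conj} itself. Theorem~\ref{thm: C} excludes the trivial subgroup, and for that subgroup Theorem~\ref{thm: A} requires $|\kappa(Z)|\leq1$. The example of $\PP^2$ shows that a decomposition by fixed components cannot be the general mechanism there.

\subsection{Relation with other work}

For Chow motives the decomposition holds with no hypothesis on the weights; see \cite{Brosnan}. Conjecture~\ref{conj} was proved for toric varieties, and for toric stacks, by Kawamata \cite{Kawamata}, and for flag varieties by Samokhin and van der Kallen \cite{SvdK}. Lin, Zhang, and Zhang \cite{LZZ} disproved one direction of the conjecture of Lunts and record the other, which contains Conjecture~\ref{conj}, as open.

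Elagin \cite{Elagin} constructs a full exceptional collection on $[X/\Gamma]$ from an invariant one on $X$. Theorem~\ref{thm: C} needs no collection on $X$. Other decompositions of equivariant derived categories in terms of fixed loci are due to Kuznetsov and Perry for cyclic covers \cite{KP}, to Krug, Ploog, and Sosna for cyclic groups acting by scalars on the normal bundle \cite{KPS}, and to Polishchuk and Van den Bergh for certain reflection groups \cite{PVdB}. In each of these, one component comes from the quotient variety or a resolution of it. Here every component comes from the fixed locus, and the individual weights on the normal bundles are arbitrary.

Our main tool is the theory of windows, developed by Halpern-Leistner \cite{HL} and by Ballard, Favero, and Katzarkov \cite{BFK}, following Segal \cite{Segal}. It gives an infinite semi-orthogonal decomposition of the $\Gm$-equivariant category. The blocks described in Section~\ref{sec: blocks} are a categorical form of the stable envelopes of Maulik and Okounkov \cite{MO}; the idea of defining these by weight windows is due to Halpern-Leistner, Maulik, and Okounkov.

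An infinite decomposition of this kind does not descend, since forgetting the action creates morphisms in both directions between its blocks. The new step is to use two of them together, one from the attracting cells and one from the repelling cells. We take part of a period from the first and the rest of the period from the second. The bound on the canonical weights makes each of the two parts orthogonal to its own twists.

\subsection{Outline}

Section~\ref{sec: background} fixes conventions and states the results on windows that we use. Section~\ref{sec: equivariant} describes the two decompositions of the equivariant category. Section~\ref{sec: descent} proves the general theorem, deduces Theorems~\ref{thm: A} and~\ref{thm: C}, and ends with the example proving Theorem~\ref{thm: B}.

\section{Background}\label{sec: background}

\subsection{Semi-orthogonal decompositions}

We write $\D(\mathcal X)$ for the bounded derived category of coherent sheaves on a stack $\mathcal X$. It is idempotent complete. Subcategories are strictly full and triangulated, and functors are exact and $\mathbb C$-linear.

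\begin{definition}
Subcategories $\cA_1,\ldots,\cA_m$ of $\cT$ form a \textbf{semi-orthogonal decomposition}, written $\cT=\langle\cA_1,\ldots,\cA_m\rangle$, if $\Hom(\cA_j,\cA_i)=0$ for $j>i$ and no smaller subcategory than $\cT$ contains all of them.
\end{definition}

If $\cT=\langle\cA,\cB\rangle$, then each $F\in\cT$ fits into a triangle $B\to F\to A$ with $B\in\cB$ and $A\in\cA$. Moreover, $\cA\cong\cT/\cB$ and $\cB\cong\cT/\cA$. A subcategory is \textbf{thick} if it is closed under summands. We will need the following standard fact.

\begin{lemma}\label{lem: thick}
Let $\cA$ and $\cB$ be thick subcategories of an idempotent complete triangulated category, with $\Hom(\cB,\cA)=0$. Then $\langle\cA,\cB\rangle$ is thick.
\end{lemma}

\begin{proof}
Suppose that $F=F_1\oplus F_2$ has a triangle $B\to F\to A$ as above. The object $B$ represents $\Hom(-,F)$ on $\cB$. Since idempotents split in $\cB$, we get $B=B_1\oplus B_2$, and $B\to F$ is the sum of maps $B_j\to F_j$. The cone of $B_j\to F_j$ is a summand of $A$, so it lies in $\cA$.
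\end{proof}

\subsection{Weights and strata}

Let a reductive group $G$, possibly disconnected, act on a smooth quasi-projective variety $U$.

\begin{definition}
A \textbf{center} is a pair $(\lambda,Z)$, where $\lambda:\Gm\to G$ is a central one-parameter subgroup and $Z$ is the $G$-orbit of a connected component of $U^\lambda$. Its \textbf{attracting} and \textbf{repelling sets} are
\[
S^{\pm}=\{x\in U \mid \lim_{t\to0}\lambda(t)^{\pm1}x \text{ exists and lies in } Z\}.
\]
\end{definition}

The sets $S^\pm$ are smooth and locally closed, and the limit maps make them bundles of affine spaces over $Z$ \cite{BB}. We let $\eta^+\geq0$ be the sum of the positive weights of $\lambda$ on $T_U|_Z$, and $-\eta^-\leq 0$ the sum of the negative ones. The determinant of the conormal bundle of $S^+$ then has weight $\eta^-$ along $Z$, and the canonical weight is
\[
\kappa=\eta^+-\eta^-.
\]

As $\lambda$ is central and acts trivially on $Z$, there is an orthogonal decomposition by weights,
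\[
\D([Z/G])=\bigoplus_{k\in\ZZ}\D([Z/G])_k .
\]
Our convention is that a bundle has weight $k$ if $\lambda(t)$ acts on its fibers by $t^k$. The \textbf{weights} of $F\in\D([U/G])$ at the center are the integers $k$ for which the derived restriction $F|_Z$ has a nonzero summand of weight $k$. They form a finite set, possibly empty. Given centers $(\lambda_i,Z_i)$, we denote these sets by $\wt_i(F)$. An inequality involving $\wt_i(F)$ is meant to hold for each of its elements.

\subsection{Windows}

\begin{definition}
A sequence of centers $(\lambda_1,Z_1),\ldots,(\lambda_m,Z_m)$ is \textbf{stratifying} if the sets $S_i^+$ are disjoint and each is closed in the complement of its predecessors. It is \textbf{complete} if, in addition, the $S_i^+$ cover $U$.
\end{definition}

The attracting sets of a stratifying sequence form a Kempf--Ness stratification of their union, in the sense of \cite{HL}. In the following statement, part a) is \cite[Theorem 2.10]{HL} and part b) is \cite[Lemma 2.2]{HLS}. See also \cite{BFK}.

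\begin{theorem}\label{thm: windows}
Let $(\lambda_1,Z_1),\ldots,(\lambda_m,Z_m)$ be stratifying, and let $V$ be the complement of the sets $S_i^+$, which may be empty.
\begin{enumerate}
\item For each $w\in\ZZ^m$ there is a semi-orthogonal decomposition
\[
\D([U/G])=\langle\mathcal L_w,\mathcal W_w,\mathcal R_w\rangle,
\]
where
\begin{align*}
\mathcal L_w&=\{F \mid F|_V=0 \text{ and } \wt_i(F)<w_i+\eta_i^- \text{ for all } i\},\\
\mathcal W_w&=\{F \mid w_i\leq\wt_i(F)<w_i+\eta_i^- \text{ for all } i\},\\
\mathcal R_w&=\{F \mid F|_V=0 \text{ and } w_i\leq \wt_i(F) \text{ for all } i\}.
\end{align*}
Restriction is an equivalence $\mathcal W_w\cong\D([V/G])$.
\item For each $k\in\ZZ$, pulling back to $S_1^+$ and pushing forward to $U$ identifies $\D([Z_1/G])_k$ with the category of complexes $F$ which vanish off $S_1^+$ and satisfy $k\leq\wt_1(F)\leq k+\eta_1^-$.
\end{enumerate}
\end{theorem}

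\begin{remark}
Allowing $G$ and the $Z_i$ to be disconnected adds no generality. Decompose a faithful representation of $G$ into weight spaces for the connected center of $G$, and let $G'$ be the product of the general linear groups of these spaces. The $\lambda_i$ are central in $G'$. Replacing $U$ by $G'\times^GU$ changes none of the stacks or weights, and makes the group and the $Z_i$ connected.
\end{remark}

\section{The equivariant category}\label{sec: equivariant}

\subsection{Opposite stratifications}

\begin{definition}\label{def: two-sided}
A collection of centers $(\lambda_i,Z_i)$, $1\leq i\leq r$, is a \textbf{two-sided stratification} of $U$ if the centers $(\lambda_i,Z_i)$ can be ordered into a complete sequence, and so can the centers $(\lambda_i^{-1},Z_i)$. The two orders need not be related.
\end{definition}

Fix a two-sided stratification for the rest of this section, and put $\cC=\D([U/G])$. We view $\eta^+$, $\eta^-$, and $\kappa$ as vectors in $\ZZ^r$, and we compare vectors coordinatewise. For $w\in\ZZ^r$, define thick subcategories
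\begin{align*}
\cC_{\geq w}&=\{F\in\cC\mid \wt_i(F)\geq w_i \text{ for all } i\},\\
\cC_{< w}&=\{F\in\cC\mid \wt_i(F)< w_i \text{ for all } i\}.
\end{align*}
The point of having two stratifications is that both orthogonals of $\cC_{\geq w}$ are described by weights.

\begin{proposition}\label{prop: two SODs}
For every $w\in\ZZ^r$ there are semi-orthogonal decompositions
\begin{align}
\cC&=\langle\,\cC_{<w+\eta^-},\ \cC_{\geq w}\,\rangle, \label{eq: attracting}\\
\cC&=\langle\,\cC_{\geq w},\ \cC_{<w+\eta^+}\,\rangle. \label{eq: repelling}
\end{align}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm: windows} a) to the attracting sets. Since $V$ is empty, $\mathcal W_w=0$, and we obtain \eqref{eq: attracting}.

Now replace each $\lambda_i$ by its inverse. This changes the signs of all weights and exchanges $\eta^+$ with $\eta^-$. Apply the same result with the integers $1-w_i-\eta_i^+$. The left component is defined by $-\wt_i(F)<1-w_i$, so it is $\cC_{\geq w}$. The right component is defined by $-\wt_i(F)\geq1-w_i-\eta_i^+$, so it is $\cC_{<w+\eta^+}$.
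\end{proof}

\subsection{Blocks}\label{sec: blocks}

For $u\leq v$ in $\ZZ^r$, set
\[
\cP(u,v)=\cC_{\geq u}\cap\cC_{<v+\eta^-},\qquad
\cQ(u,v)=\cC_{\geq u}\cap\cC_{<v+\eta^+}.
\]

\begin{lemma}\label{lem: blocks}
Let $u\leq v\leq v'$.
\begin{enumerate}
\item We have $\cC_{\geq u}=\langle\cP(u,v),\cC_{\geq v}\rangle=\langle\cC_{\geq v},\cQ(u,v)\rangle$. In particular, $\cP(u,v)$ and $\cQ(u,v)$ are equivalent.
\item We have $\cP(u,v')=\langle\cP(u,v),\cP(v,v')\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $F\in\cC_{\geq u}$ by \eqref{eq: attracting} or by \eqref{eq: repelling}, with $w=v$. One piece lies in $\cC_{\geq v}\subset\cC_{\geq u}$, so the other also lies in $\cC_{\geq u}$. This gives the decompositions in a), and both categories are equivalent to $\cC_{\geq u}/\cC_{\geq v}$.

For b), let $F\in\cP(u,v')$. By a) there is a triangle $B\to F\to A$ with $B\in\cC_{\geq v}$ and $A\in\cP(u,v)$. Both $F$ and $A$ lie in $\cC_{<v'+\eta^-}$, hence so does $B$. Thus $B\in\cP(v,v')$.
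\end{proof}

\begin{proposition}\label{prop: blocks}
Each of $\cP(u,v)$ and $\cQ(u,v)$ has a semi-orthogonal decomposition whose components are equivalent to the categories
\[
\D([Z_i/G])_k,\qquad 1\leq i\leq r,\quad u_i\leq k<v_i .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: blocks} it suffices to treat $\cP(u,v)$, and we may raise one coordinate at a time. Note that $\cP(u,u)=0$ by \eqref{eq: attracting}. So let $v=u+e_i$, where $e_i$ is a standard basis vector. The category $\cP(u,v)$ is then defined by the conditions
\begin{align}
u_j&\leq\wt_j(F)<u_j+\eta_j^-\qquad (j\neq i), \label{eq: others}\\
u_i&\leq\wt_i(F)\leq u_i+\eta_i^-. \label{eq: at i}
\end{align}

Number the centers so that they form a complete sequence. Let $U_i$ be the complement of $S_1^+,\ldots,S_{i-1}^+$. By Theorem~\ref{thm: windows} a), restriction identifies the complexes satisfying \eqref{eq: others} for $j<i$ with $\D([U_i/G])$. The remaining conditions depend only on the restriction to $U_i$.

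The centers with $j>i$ form a complete sequence for $U_i\setminus S_i^+$. The corresponding window is zero, by the same theorem. Hence \eqref{eq: others} holds for all $j>i$ if and only if $F$ vanishes on $U_i\setminus S_i^+$.

We have identified $\cP(u,v)$ with the category of complexes on $[U_i/G]$ which vanish off the closed stratum $S_i^+$ and satisfy \eqref{eq: at i}. By Theorem~\ref{thm: windows} b), this is $\D([Z_i/G])_{u_i}$.
\end{proof}

\section{Forgetting the action}\label{sec: descent}

\subsection{General method}

We keep the two-sided stratification of Section~\ref{sec: equivariant}. Let $\theta:G\to\Gm$ be a character such that
\[
d_i:=\langle\theta,\lambda_i\rangle>0\qquad\text{for all } i,
\]
and let $H$ be its kernel. The stack $[U/H]$ carries an action of $G/H\cong\Gm$. One should think of the $[Z_i/H]$ as its fixed components, and of $\kappa_i/d_i$ as the weight of the anticanonical bundle along them.

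The central subgroup $\lambda_i(\mu_{d_i})$ of $H$ acts trivially on $Z_i$, so
\[
\D([Z_i/H])=\bigoplus_{k\in\ZZ/d_i}\D([Z_i/H])_k .
\]
The map $(h,t)\mapsto h\lambda_i(t)$ identifies $G$ with $(H\times\Gm)/\mu_{d_i}$. Therefore a $G$-equivariant sheaf of weight $k$ on $Z_i$ is the same as an $H$-equivariant sheaf on which $\mu_{d_i}$ acts with weight $k$. That is,
\begin{equation}\label{eq: fixed}
\D([Z_i/G])_k\cong\D([Z_i/H])_{k \bmod d_i}.
\end{equation}

\begin{theorem}\label{thm: main}
If $|\kappa_i|\leq d_i$ for all $i$, then $\D([U/H])$ has a semi-orthogonal decomposition whose components are equivalent to the categories
\[
\D([Z_i/H])_k,\qquad 1\leq i\leq r,\quad k\in\ZZ/d_i .
\]
\end{theorem}

Write $d=(d_1,\ldots,d_r)$ and define $a\in\ZZ^r$ by $a_i=\max(0,\kappa_i)$. The hypothesis gives
\begin{equation}\label{eq: inequalities}
0\leq a\leq d,\qquad \eta^+\leq a+\eta^-\leq d+\eta^+ .
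\end{equation}
Indeed, the second chain reads $\kappa\leq a\leq d+\kappa$. Both lower bounds hold by the definition of $a$. The two upper bounds amount to $\kappa_i\leq d_i$ and $-\kappa_i\leq d_i$, respectively.

We cut the period from $0$ to $d$ at $a$, and use a different stratification on each part:
\[
\cP=\cP(0,a)=\cC_{\geq0}\cap\cC_{<a+\eta^-},\qquad
\cQ=\cQ(a,d)=\cC_{\geq a}\cap\cC_{<d+\eta^+}.
\]
Let $\tau$ be the autoequivalence of $\cC$ given by tensoring with $\theta$. It adds $d_i$ to the weights at the $i$-th center.

\begin{lemma}\label{lem: orthogonality}
We have
\begin{enumerate}
\item $\Hom(\cP,\tau^n\cP)=0$ for $n\neq0$,
\item $\Hom(\cQ,\tau^n\cQ)=0$ for $n\neq0$,
\item $\Hom(\cQ,\tau^n\cP)=0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: two SODs},
\[
\Hom(\cC_{\geq w},\cC_{<w+\eta^-})=0\quad\text{and}\quad\Hom(\cC_{<w+\eta^+},\cC_{\geq w})=0
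\]
for all $w$. Each of the six cases is an instance of one of these two vanishings.

a) For $n<0$ we have $\cP\subset\cC_{\geq0}$ and $\tau^n\cP\subset\cC_{<a-d+\eta^-}\subset\cC_{<\eta^-}$, since $a\leq d$. For $n>0$ we have $\tau^n\cP\subset\cC_{\geq d}$ and $\cP\subset\cC_{<d+\eta^+}$, since $a+\eta^-\leq d+\eta^+$.

b) For $n<0$ we have $\cQ\subset\cC_{\geq a}$ and $\tau^n\cQ\subset\cC_{<\eta^+}\subset\cC_{<a+\eta^-}$, since $\eta^+\leq a+\eta^-$. For $n>0$ we have $\cQ\subset\cC_{<d+\eta^+}$ and $\tau^n\cQ\subset\cC_{\geq a+d}\subset\cC_{\geq d}$, since $a\geq0$.

c) For $n\leq0$ we have $\cQ\subset\cC_{\geq a}$ and $\tau^n\cP\subset\cC_{<a+\eta^-}$. For $n>0$ we have $\cQ\subset\cC_{<d+\eta^+}$ and $\tau^n\cP\subset\cC_{\geq d}$.
\end{proof}

\begin{lemma}\label{lem: generation}
The smallest subcategory containing $\tau^n\cP$ and $\tau^n\cQ$ for all $n\in\ZZ$ is $\cC$.
\end{lemma}

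\begin{proof}
An object has finitely many weights, and each $d_i$ is positive. So every object lies in $\cP(-Nd,Nd)$ for some $N$. By Lemma~\ref{lem: blocks} b), this category is generated by twists of $\cP(0,a)=\cP$ and of $\cP(a,d)$. It remains to generate the objects $F\in\cP(a,d)$.

By Lemma~\ref{lem: blocks} a), there is a triangle
\[
B\to F\to A,\qquad B\in\cQ,\quad A\in\cC_{\geq d}.
\]
We have $F\in\cC_{<d+\eta^-}$ and $B\in\cC_{<d+\eta^+}$. By \eqref{eq: inequalities}, both lie in $\cC_{<d+a+\eta^-}$, and hence so does $A$. Therefore
\[
A\in\cC_{\geq d}\cap\cC_{<d+a+\eta^-}=\tau\cP. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The morphism $p:[U/H]\to[U/G]$ is a $\Gm$-torsor, and $p_*p^*F=\bigoplus_{n}\tau^nF$. Objects of $\cC$ are perfect and $G$ is reductive, so adjunction gives
\begin{equation}\label{eq: orbit}
\Hom(p^*F,p^*F')=\bigoplus_{n\in\ZZ}\Hom(F,\tau^nF').
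\end{equation}
By Lemma~\ref{lem: orthogonality}, the functor $p^*$ is fully faithful on $\cP$ and on $\cQ$, and $\Hom(p^*\cQ,p^*\cP)=0$. The categories $\cP$ and $\cQ$ are idempotent complete, so their essential images are thick. By Lemma~\ref{lem: thick}, the subcategory
\[
\cT=\langle p^*\cP,p^*\cQ\rangle\subset\D([U/H])
\]
is thick. Since $p^*\tau\cong p^*$, Lemma~\ref{lem: generation} shows that $\cT$ contains $p^*F$ for every $F\in\cC$.

Let $E$ be a coherent sheaf on $[U/H]$. As $p$ is affine, $p^*p_*E\to E$ is surjective. The sheaf $p_*E$ is the union of its coherent subsheaves, so $E$ is a quotient of the pullback of a coherent sheaf. Repeating this, we find an exact sequence
\[
0\to K\to p^*E_N\to\cdots\to p^*E_0\to E\to0
\]
with $N\geq\dim U$. Its class in $\operatorname{Ext}^{N+1}(E,K)$ vanishes, because $U$ is smooth and $H$ is reductive. Hence $E$ is a summand of the complex $[p^*E_N\to\cdots\to p^*E_0]$, which lies in $\cT$. We conclude that
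\[
\D([U/H])=\langle p^*\cP,p^*\cQ\rangle .
\]

By Proposition~\ref{prop: blocks}, the category $\cP$ decomposes into the $\D([Z_i/G])_k$ with $0\leq k<a_i$, and $\cQ$ into those with $a_i\leq k<d_i$. Together these indices represent each class modulo $d_i$ once. The theorem now follows from \eqref{eq: fixed}.
\end{proof}

\subsection{Finite quotients}

We first recall why projective varieties have two-sided stratifications.

\begin{lemma}\label{lem: projective}
Let a reductive group $G$ act on a smooth projective variety $X$, and let $\lambda$ be a central one-parameter subgroup. The centers $(\lambda,Z_i)$, where $Z_i$ runs over the $G$-orbits of components of $X^\lambda$, form a two-sided stratification.
\end{lemma}

\begin{proof}
Embed $X$ equivariantly in the space of lines $\PP(W)$, and write $W=\bigoplus W_k$ for the decomposition into $\lambda$-weight spaces. Each $W_k$ is $G$-stable. For $x\in X$, let $m(x)$ be the least $k$ for which $x$ has a nonzero component in $W_k$. The sets $\{m\geq k\}$ are closed.

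On $\{m=k\}$, the limit as $t\to0$ is the linear projection to $X\cap\PP(W_k)$, which is a morphism. Thus $\{m=k\}$ is the disjoint union of the sets $S_i^+$ with $Z_i\subset\PP(W_k)$, and each of these is closed in it. Ordering the centers by decreasing $k$ gives a complete sequence. The same argument applies to $\lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Let $G=\Gamma\cdot\Gm\subset\operatorname{Aut}(X)$, and let $\lambda$ be the inclusion of $\Gm$, which is central. Since $\Gamma\cap\Gm=\mu_d$, the formula $\theta(\gamma t)=t^d$ defines a character of $G$ with kernel $\Gamma$, and $\langle\theta,\lambda\rangle=d$. Apply Theorem~\ref{thm: main} to $U=X$ with the stratification of Lemma~\ref{lem: projective}. If $Z_i$ is the orbit of the component $Z$, then $\kappa_i=\kappa(Z)$ and $[Z_i/\Gamma]=[Z/\Gamma_Z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
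We may assume that $T$ is nontrivial. Let $M$ and $N$ be its lattices of characters and one-parameter subgroups. Let $\Phi\subset M$ be the finite set of weights of the normal bundles of the components $Z$ of $X^T$, and let $\kappa_Z\in M$ be the sum of the weights along $Z$. The set
\[
\Omega=\{\xi\in N_{\mathbb R}\mid \langle\alpha,\xi\rangle\neq0 \text{ for all }\alpha\in\Phi,\ \ |\langle\kappa_Z,\xi\rangle|<1\text{ for all }Z\}
\]
is open and nonempty. Let $\Omega'$ be its image in the compact torus $N_{\mathbb R}/N\subset T$.

First suppose that $\Gamma$ contains the image of some $\xi\in\Omega$. Then $\xi$ is rational and nonzero, so $\xi=(b/e)\lambda$ with $\lambda\in N$ primitive and $b,e$ coprime positive integers. The image of $\xi$ generates $\lambda(\mu_e)$. Hence the order $d$ of $\Gamma\cap\lambda(\Gm)$ is at least $e$, and
\[
|\langle\kappa_Z,\lambda\rangle|<e/b\leq d .
\]
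Moreover, $X^\lambda=X^T$. Indeed, a component of $X^\lambda$ is smooth, projective, and $T$-stable, so it contains a point of $X^T$. At that point $X^\lambda$ and $X^T$ have the same tangent space, because no element of $\Phi$ vanishes on $\lambda$.

Theorem~\ref{thm: A} therefore applies to $\lambda$. As $\Gamma$ is abelian and acts trivially on $Z$, the category $\D([Z/\Gamma])_k$ is a sum of $|\Gamma|/d$ copies of $\D(Z)$. This gives the required decomposition.

It remains to see which subgroups meet $\Omega'$. Choose a smooth function $\varphi$ on $N_{\mathbb R}/N$ with support in $\Omega'$ and with mean $1$. Its Fourier coefficients $\widehat\varphi(m)$ are absolutely summable. So there is a finite set $\Xi\subset M\setminus\{0\}$ with
\[
\sum_{m\notin\Xi\cup\{0\}}|\widehat\varphi(m)|<1 .
\]
Suppose that $\Gamma$ lies in the kernel of no character in $\Xi$. Then
\[
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\varphi(\gamma)=1+\sum_{m\neq0,\ m|_\Gamma=1}\widehat\varphi(m)\neq0,
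\]
so $\Gamma$ meets $\Omega'$. The kernels of the characters in $\Xi$ are the finitely many subgroups in the statement.
\end{proof}

\subsection{Weighted forms}

Letting the integers $d_i$ vary gives a second family of stacks. Let $\Gm$ act on a smooth projective variety $X$, and let $L$ be an equivariant line bundle with weight $d_Z>0$ along each fixed component $Z$. Write $L^\times$ for the complement of the zero section. We call $[L^\times/\Gm]$ a \textbf{weighted form} of $X$. Weighted projective stacks arise in this way, as do the weighted Grassmannians of Corti and Reid \cite{CR}.

\begin{corollary}\label{cor: weighted}
If $|\kappa(Z)|\leq d_Z$ for every fixed component $Z$, then $\D([L^\times/\Gm])$ has a semi-orthogonal decomposition consisting of $d_Z$ copies of $\D(Z)$ for each $Z$.
\end{corollary}

\begin{proof}
Let $G=\Gm\times\Gm$ act on $U=L^\times$, where the first factor acts as given and the second rescales the fibers. Put $\theta(t,s)=s^{-1}$ and $\lambda_Z(t)=(t,t^{-d_Z})$. Then $H$ is the first factor, $\langle\theta,\lambda_Z\rangle=d_Z$, and $(\lambda_Z,L^\times|_Z)$ is a center with canonical weight $\kappa(Z)$.

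If $x\in X$ tends to $Z$, its orbit map extends to $\mathbb A^1$, and the pullback of $L$ is the trivial bundle twisted by a character. It follows that the attracting and repelling sets of our center are the preimages of those of $Z$. By Lemma~\ref{lem: projective}, the centers form a two-sided stratification, and Theorem~\ref{thm: main} applies.

Finally, $G$ is the product of $\lambda_Z(\Gm)$ and the second factor. Hence $[L^\times|_Z/G]=Z\times B\Gm$, and each of its weight categories is $\D(Z)$.
\end{proof}

For instance, fix integers $w_1,\ldots,w_n$ with sum $w$, and put $w_I=\sum_{i\in I}w_i$ for each subset $I$ with $k$ elements. Give the Pl\"ucker coordinate $p_I$ of $\operatorname{Gr}(k,n)$ the weight $u+w_I>0$. The fixed components are products of Grassmannians, which have full exceptional collections \cite{Kapranov}, and the canonical weights are $kw-nw_I$. So the weighted Grassmannian has a full exceptional collection whenever $|kw-nw_I|\leq u+w_I$ for all $I$. For given $w_1,\ldots,w_n$, this omits only finitely many values of $u$.

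\subsection{An example}

We finish with the weighted projective stack
\[
\mathcal X=\PP(\underbrace{1:\cdots:1}_{n}:d).
\]
Let $U=(\mathbb A^n\times\mathbb A^1)\setminus\{0\}$, with $G=\Gm^2$ acting by $(s,t)\cdot(x,y)=(sx,ty)$. Put $\theta(s,t)=ts^{-d}$, so that $[U/H]=\mathcal X$. There are two centers,
\begin{align*}
\lambda_1(z)&=(1,z), & Z_1&=\{y=0\}, & d_1&=1, & \kappa_1&=1,\\
\lambda_2(z)&=(z^{-1},1), & Z_2&=\{x=0\}, & d_2&=d, & \kappa_2&=-n.
\end{align*}
Their attracting sets are $\{x\neq0\}$ and $Z_2$, and their repelling sets are $Z_1$ and $\{y\neq0\}$. Thus they form a two-sided stratification, and $[Z_1/H]=\PP^{n-1}$.

For $d\geq n$, Theorem~\ref{thm: main} decomposes $\D(\mathcal X)$ into $\D(\PP^{n-1})$ and $d$ exceptional objects. This can also be seen from the collection $\cO,\ldots,\cO(n+d-1)$, as in the introduction. Below this range there is a numerical obstruction.

\begin{proposition}\label{prop: obstruction}
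Suppose that $1\leq d<n$ and that $\ell=n+d$ is prime. Then there is no fully faithful functor $\D(\PP^{n-1})\to\D(\mathcal X)$.
\end{proposition}

\begin{proof}
On the Grothendieck group of either category, consider the bilinear form
\[
\beta(E,F)=\chi(E,F)-(-1)^n\chi(F,E).
\]
A fully faithful functor preserves $\beta$. So it suffices to show that the rank of $\beta$ modulo $\ell$ is larger on $\PP^{n-1}$ than on $\mathcal X$. In both cases we write $h$ for the class of $\cO(-1)$.

On $\PP^{n-1}$, Serre duality gives $\beta(E,F)=\chi(E,(1+h^n)F)$. The Euler form is unimodular, multiplication by $h$ is unipotent, and $\ell$ is odd. Therefore $\beta$ is nondegenerate modulo $\ell$, of rank $n$.

The stack $\mathcal X$ has dimension $n$ and canonical bundle $\cO(-\ell)$. Hence $\beta(E,F)=\chi(E,(1-h^\ell)F)$ on $\mathcal X$. We have
\[
K_0(\mathcal X)\otimes\mathbb F_\ell=\mathbb F_\ell[h]\big/\big((1-h)^{n+1}(1+h+\cdots+h^{d-1})\big).
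\]
In this ring $1-h^\ell=(1-h)^\ell$ is divisible by $(1-h)^{n+1}$, since $\ell\geq n+1$. The ideal generated by $(1-h)^{n+1}$ has dimension $d-1$. So $\beta$ has rank at most $d-1<n$ modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
For an odd prime $\ell$, take $n=(\ell+1)/2$ and $d=(\ell-1)/2$. Then
\[
\frac{|\kappa_1|}{d_1}=1,\qquad \frac{|\kappa_2|}{d_2}=\frac{\ell+1}{\ell-1},
\]
and both are at most $c$ when $\ell$ is large. By Proposition~\ref{prop: obstruction}, the category $\D([Z_1/H])=\D(\PP^{n-1})$ is not a component of any semi-orthogonal decomposition of $\D(\mathcal X)$.
\end{proof}

\end{document}
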